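\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{exms}[subsection]{Examples}
\newtheorem{tit}[subsection]{}
\newtheorem{stit}[subsubsection]{}
\def\EE{\mathcal{E}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\II{\mathcal{I}}
\def\JJ{\mathcal{J}}
\def\Loc{\mathbf{L}}
\def\ZZ{\mathbb{Z}}
\def\Oper{\mathrm{Oper}}
\def\End{\mathrm{End}}
\def\Map{\mathrm{Map}}
\def\Nat{\mathrm{Nat}}
\def\Ch{\mathrm{Ch}}
\def\Com{\mathcal{C}om}
\def\Sg{\Sigma}
\def\pp{\mathbin{\square}}

\begin{document}
\title{Homotopy theory for operads with prescribed constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}In a cofibrantly generated monoidal model category satisfying the monoid axiom, the operads having any prescribed object in arity zero form a model category. Over a combinatorial base with cofibrant unit, these model categories present all homotopy fibres of the functor $P\mapsto P(0)$.\end{abstract}

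\section*{Introduction}

The constants of an operad $P$ are its operations of arity zero, and they are the main source of difficulty in the homotopy theory of operads. Berger and Moerdijk \cite[thm.~3.1]{BM} therefore consider \emph{reduced} operads, for which $P(0)$ is the unit $I$ of the base category $\EE$. They obtain a model structure when $I$ is cofibrant, $\EE/I$ has a symmetric monoidal fibrant replacement functor, and $\EE$ has a commutative Hopf interval. Batanin and Berger \cite{BB}, extending Muro's work on non-symmetric operads \cite{Mu}, treat operads without constants and a version of reduced operads, assuming the monoid axiom and compact generation. When the constants may vary, one has in general only Spitzweck's semi-model structure \cite{Sp}. The criteria for a full model structure in \cite[thm.~3.2]{BM} and in Pavlov--Scholbach \cite{PS} exclude, for instance, chain complexes over $\ZZ$.

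We show that constants cause no obstruction as long as they are kept fixed. Let $\Oper_A$ be the category of operads with $P(0)=A$, and of maps which are the identity on $A$. Under the monoid axiom, $\Oper_A$ has a model structure with aritywise weak equivalences and fibrations for \emph{every} object $A$ (Theorem \ref{main}). No interval, replacement functor, compactness or cofibrancy is needed. If the weak equivalences of $\EE$ are closed under transfinite composition, the monoid axiom is also necessary for this conclusion. For cofibrant $A$, it suffices that the model structure exists on operads without constants acting on $A$; this form of the theorem contains \cite[thm.~3.1]{BM}. The proof rests on an explicit right adjoint to the functor which discards the constants.

Prescribing $P(0)$ strictly might be expected to distort the homotopy theory. We prove that it does not. If $\EE$ is combinatorial with cofibrant unit and $A$ is cofibrant and fibrant, then $\Oper_A$ presents the homotopy fibre of $P\mapsto P(0)$ over $A$. For right proper $\EE$, we determine exactly which cofibrant objects $A$ have this property (Theorem \ref{fibre}). The derived maps of operads lying over any given map of constants can also be computed in $\Oper_A$ (Theorem \ref{maps}). For operads in spaces and $A$ a point, the comparison is the theorem of Fresse, Turchin and Willwacher \cite{FTW}; see Moerdijk \cite{Mo} for a coloured version. As a by-product, we extend to all cofibrant $A$ Fresse's model structure on reduced operads whose cofibrations are detected in positive arities \cite{F2}, \cite[thm.~II.8.4.12]{F3}. A related study of the dependence of an operad on its constants, by means of enveloping operads, is found in \cite[ch.~17]{F1} and \cite{Ca}.

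One would like to have the existence theorem with variable constants as well, perhaps after changing the fibrations. This is impossible, even in a cartesian closed model category all of whose objects are cofibrant (Proposition \ref{nogo}).\vspace{2ex}

The article is organised in five parts.\vspace{1ex}

Section 1 is categorical. It constructs two right adjoints, and uses them to compute free objects and colimits in $\Oper_A$.

Section 2 states the results on cell attachments, semi-model categories and localisations that we quote.

Section 3 proves the existence theorem, examines the necessity of its hypotheses, and gives examples.

Section 4 compares $\Oper_A$ with the category of all operads.

The Appendix contains the analysis of cell attachments and the lemma on mapping spaces on which Section 4 depends.

\section{Operads, constants and two right adjoints}

Let $(\EE,\otimes,I)$ be a closed symmetric monoidal category with small colimits and finite limits, with internal hom $[-,-]$ and initial object $\emptyset$. Operads are symmetric and have one colour. We index them by finite sets $S$ or by natural numbers, and write $\circ_s$ for the partial compositions. We describe morphisms by formulas in elements. Each variable is used exactly once in such a formula, so that it makes sense in $\EE$. The category $\Oper$ of operads has small colimits and finite limits; limits and filtered colimits are computed aritywise.

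\begin{tit}\emph{Prescribed constants.}\end{tit}

Let $F_n:\EE\to\Oper$ be left adjoint to $P\mapsto P(n)$, and put $O_A=F_0(A)$. Thus $O_A(0)=A$, $O_A(1)=I$, and $O_A(n)=\emptyset$ for $n\geq2$. We write $\Oper_{A/}$ for the category of operads under $O_A$. Its objects are the pairs $(Q,f)$ with $f:A\to Q(0)$. Inserting constants in all inputs gives maps
$$e_S:Q(S)\to[A^{\otimes S},Q(0)].$$
We regard $\Oper_A$ as the full subcategory of $\Oper_{A/}$ on which $f$ is invertible, and identify $Q(0)$ with $A$ in that case. Its initial object is $O_A$. Its terminal object is the endomorphism operad $\End_A$, with $\End_A(S)=[A^{\otimes S},A]$, the unique map to $\End_A$ being $e$. Pullbacks and filtered colimits in $\Oper_A$ are computed aritywise.

The objects of $\Oper_I$ are the reduced operads of \cite{BM}. Those of $\Oper_+=\Oper_\emptyset$ are called \emph{positive}. The \emph{positive part} $P_+$ of an operad $P$ is obtained by replacing $P(0)$ by $\emptyset$.

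\begin{lma}\label{corefl}The inclusion $\Oper_A\to\Oper_{A/}$ has a right adjoint $(Q,f)\mapsto f^*Q$, given by
$$(f^*Q)(S)=Q(S)\times_{[A^{\otimes S},Q(0)]}\End_A(S).$$
Hence $\Oper_A$ has finite limits and is closed under colimits in $\Oper_{A/}$.\end{lma}

\begin{proof}The pullback consists of the pairs $(q,\phi)$ with $q(fa)=f\phi(a)$ for $a\in A^{\otimes S}$. For two such pairs,
$$(q\circ_sq')(fa,fa')=q(fa,f\phi'(a'))=f(\phi\circ_s\phi')(a,a').$$
The condition holds for the unit and is equivariant. So $f^*Q$ is a suboperad of $Q\times\End_A$, and its object of constants is $A$. For $P\in\Oper_A$ and $g:P\to(Q,f)$, the map $(g,e)$ lands in $f^*Q$. It is the only lift of $g$, since $\End_A$ is terminal in $\Oper_A$.\end{proof}

For $f:A\to B$, the operad $f^*\End_B$ is the endomorphism operad of $f$ used in the proof of \cite[thm.~3.5]{BM}.

\begin{tit}\emph{Free objects.}\label{free}\end{tit}

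Put $F_n^A(X)=O_A\sqcup F_n(X)$. The transformation $e_n$ is represented by a map $F_0^A(X\otimes A^{\otimes n})\to F_n^A(X)$ in $\Oper_{A/}$. For $n\geq1$ and $\alpha:X\to\End_A(n)$, let $C_n^A(X,\alpha)$ be the pushout of
$$O_A\longleftarrow F_0^A(X\otimes A^{\otimes n})\longrightarrow F_n^A(X),$$
where the left map is adjoint to $\alpha$. A map $C_n^A(X,\alpha)\to(Q,f)$ is a map $x:X\to Q(n)$ with $e_nx=f_*\alpha$. Equivalently, it is a map $X\to(f^*Q)(n)$ over $\End_A(n)$.

It follows that every map from $C=C_n^A(X,\alpha)$ to $(Q,f)$ factors through the counit $f^*Q\to Q$. Applied to the identity, this makes $C$ a retract of an object of $\Oper_A$, so $C$ belongs to $\Oper_A$. Thus $C_n^A$ is left adjoint to the evaluation functor $\Oper_A\to\EE/\End_A(n)$.

\begin{prp}\label{cofree}The functor $(-)_+:\Oper_A\to\Oper_+$ has a right adjoint, and hence preserves colimits. Moreover, naturally in $(X,\alpha)$,
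$$C_n^A(X,\alpha)_+\;\cong\coprod_{\emptyset\neq T\subseteq\{1,\dots,n\}}F_{|T|}\bigl(X\otimes A^{\otimes(n-|T|)}\bigr).$$\end{prp}

\begin{proof}For a positive operad $Q$, put $\bar Q(\emptyset)=A$ and $\bar Q(T)=Q(T)$ for $T\ne\emptyset$, and define
$$(GQ)(S)=\prod_{T\subseteq S}[A^{\otimes(S\setminus T)},\bar Q(T)].$$
In particular $(GQ)(\emptyset)=A$. Let $p\in(GQ)(S)$, $s\in S$ and $q\in(GQ)(S')$. For $T\subseteq S\setminus\{s\}$ and $T'\subseteq S'$, with $a$ and $a'$ indexed by the complements of these subsets, set
\begin{equation}\label{comp}(p\circ_sq)_{T\sqcup T'}(a,a')=\begin{cases}p_{T\cup\{s\}}(a)\circ_sq_{T'}(a')&\text{if }T'\neq\emptyset,\\p_T(a,q_\emptyset(a'))&\text{if }T'=\emptyset.\end{cases}\end{equation}
The two components of the unit are the unit of $Q$ and the identity of $A$. The unit laws and equivariance are immediate.

For associativity, take a third element $r$, with subset $T''$ and arguments $a''$. For $t\in S'$, the components of $(p\circ_sq)\circ_tr$ and of $p\circ_s(q\circ_tr)$ are both equal to
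$$\begin{array}{ll}p_{T\cup\{s\}}(a)\circ_sq_{T'\cup\{t\}}(a')\circ_tr_{T''}(a'')&\text{if }T''\neq\emptyset,\\
p_{T\cup\{s\}}(a)\circ_sq_{T'}(a',r_\emptyset(a''))&\text{if }T''=\emptyset\neq T',\\
p_T(a,q_\emptyset(a',r_\emptyset(a'')))&\text{if }T''=T'=\emptyset.\end{array}$$
For $t\in S\setminus\{s\}$, the components of $(p\circ_sq)\circ_tr$ and of $(p\circ_tr)\circ_sq$ are both equal to
$$\begin{array}{ll}(p_{T\cup\{s,t\}}(a)\circ_sq_{T'}(a'))\circ_tr_{T''}(a'')&\text{if }T',T''\neq\emptyset,\\
p_{T\cup\{s\}}(a,r_\emptyset(a''))\circ_sq_{T'}(a')&\text{if }T''=\emptyset\neq T',\\
p_T(a,q_\emptyset(a'),r_\emptyset(a''))&\text{if }T''=T'=\emptyset,\end{array}$$
and the remaining case is symmetric to the second. Hence $GQ\in\Oper_A$.

Write $p[a]$ for the result of inserting constants $a$ in some of the inputs of an operation $p$. By (\ref{comp}), in $GQ$ we have $(p[a])_T=p_T(a)$ for $a\in A^{\otimes(S\setminus T)}$. In particular, the map $GQ\to\End_A$ is $p\mapsto p_\emptyset$.

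A map $\psi:P\to GQ$ in $\Oper_A$ gives an operad map $\phi:P_+\to Q$, with $\phi(p)=\psi(p)_S$ for $p\in P(S)$. Extend $\phi$ by the identity in arity zero. Then
$$\psi(p)_T(a)=(\psi(p)[a])_T=\phi(p[a]),$$
so $\phi$ determines $\psi$. Conversely, this formula defines a map $\psi$ in $\Oper_A$ for every operad map $\phi$. Indeed, $(p\circ_sq)[a,a']$ equals $p[a]\circ_sq[a']$ if $T'\ne\emptyset$ and $p[a,q[a']]$ if $T'=\emptyset$, and these are the two cases of (\ref{comp}). Thus $G$ is right adjoint to $(-)_+$.

Finally, maps $C_n^A(X,\alpha)_+\to Q$ correspond to maps $X\to(GQ)(n)$ whose component at $T=\emptyset$ is $\alpha$. These are arbitrary families of maps $X\otimes A^{\otimes(n-|T|)}\to Q(T)$ indexed by the non-empty subsets $T$, which proves the formula.\end{proof}

\section{Background on cells and localisations}

\begin{tit}\emph{Monoidal model categories.}\end{tit}

From now on $\EE$ is a cofibrantly generated monoidal model category, in the sense of \cite[2.2, 2.5]{BM}. The generating cofibrations and generating trivial cofibrations have small domains, and the pushout-product $u\pp v$ of two cofibrations is a cofibration, trivial if $u$ or $v$ is. The \emph{monoid axiom} \cite{SS} requires every transfinite composite of pushouts of maps $X\otimes j$, with $X$ an object and $j$ a trivial cofibration, to be a weak equivalence.

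Weak equivalences of operads are always defined aritywise. A model structure on a category of operads is \emph{transferred} if its fibrations are defined aritywise as well. Collections carry the model structure with aritywise weak equivalences and fibrations. A map of operads is a \emph{(trivial) $\Sg$-cofibration} if it is a (trivial) cofibration of collections.

\begin{tit}\emph{Attaching cells to operads.}\label{cells}\end{tit}

We quote two facts about a pushout $P\to P'$ of $F_m(u)$, where $u$ is a map of $\EE$.\vspace{1ex}

(a) \emph{If $P$ is positive and $m\geq1$, each map $P(n)\to P'(n)$ is the composite of a sequence whose $k$-th map, $k\geq1$, is a pushout of $Y_{n,k}\otimes u^{\square k}$ for some object $Y_{n,k}$.}\vspace{1ex}

This is the filtration of \cite[thm.~7.11]{BB}, applied to the tame polynomial monad for constant-free symmetric operads \cite[9.4]{BB}. The object $Y_{n,k}$ is a coproduct of tensor products of components of $P$, indexed by trees in which $k$ new vertices alternate with vertices labelled by $P$. No coinvariants occur, because a tree with numbered leaves and no stumps has no non-trivial automorphism.\vspace{1ex}

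(b) \emph{If $I$ is cofibrant, $O_\emptyset\to P$ is a $\Sg$-cofibration, $m\geq0$, and $u$ is a (trivial) cofibration, then $P\to P'$ is a (trivial) $\Sg$-cofibration.}\vspace{1ex}

See \cite[\S3]{Sp}, \cite[12.2]{F1}, or \cite[5.2, 5.6]{BM}.

\begin{tit}\emph{Semi-model categories.}\label{semi}\end{tit}

We use Spitzweck's notion \cite{Sp} in the following form. Let $\CC$ have small colimits and finite limits, and a class of weak equivalences which is closed under retracts and satisfies two-out-of-three. Let $\II$ and $\JJ$ be sets of maps with small domains. The \emph{cofibrations} are the retracts of relative $\II$-cell complexes, and the \emph{fibrations} are the maps with the right lifting property for $\JJ$. We call $\CC$ a \emph{semi-model category} if\vspace{1ex}

(i) the maps with the right lifting property for $\II$ are exactly the fibrations which are weak equivalences;

(ii) relative $\JJ$-cell complexes with cofibrant domain are weak equivalences.\vspace{1ex}

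\noindent If (ii) holds for arbitrary domains, $\CC$ is a cofibrantly generated model category \cite[thm.~2.1.19]{Hov}.

We write $\Loc\CC$ for the $\infty$-category obtained by inverting the weak equivalences, and $\Map_\CC$ for its mapping spaces. By the retract argument, trivial cofibrations between cofibrant objects are stable under pushout along maps to cofibrant objects. So $\CC$ is a category with weak equivalences and cofibrations in the sense of Cisinski, and the dual of \cite[cor.~7.6.13]{Ci} applies: \emph{for cofibrant $X$, the functor $\Loc(X/\CC)\to X/\Loc\CC$ is an equivalence.}

A \emph{resolution} of an object $X$ is a cosimplicial object $X^\bullet$ whose latching maps are cofibrations, with a degreewise weak equivalence to the constant object $X$. The usual Reedy induction constructs one, using only factorisations into a cofibration and a trivial fibration. The maps
$$|\CC(X^\bullet,Y)|\longrightarrow|\Map_\CC(X^\bullet,Y)|\overset{\simeq}{\longleftarrow}\Map_\CC(X,Y)$$
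define a comparison map. It is natural in $Y$, and compatible with functors that preserve weak equivalences.

\begin{lma}\label{res}If $Y$ is a fibrant object of a semi-model category, the comparison map $|\CC(X^\bullet,Y)|\to\Map_\CC(X,Y)$ is an equivalence.\end{lma}

For model categories this is due to Dwyer and Kan \cite{DK}. A proof in the present setting is given in (\ref{proofres}).

\section{Model structure for prescribed constants}

\begin{thm}\label{main}Let $A$ be an object of a cofibrantly generated monoidal model category $\EE$. Assume one of the following:
\begin{itemize}
\item[(a)] $\EE$ satisfies the monoid axiom;
\item[(b)] $A$ is cofibrant or equal to $I$, and the category of positive operads over $(\End_A)_+$ has a transferred model structure.
\end{itemize}
Then $\Oper_A$ has a cofibrantly generated model structure whose weak equivalences and fibrations are defined aritywise.\end{thm}

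\begin{proof}Let $\II_A$ (resp.\ $\JJ_A$) be the set of maps
$$C_n^A(K,\alpha u)\to C_n^A(L,\alpha),$$
where $n\geq1$, $u:K\to L$ is a generating cofibration (resp.\ generating trivial cofibration), and $\alpha:L\to\End_A(n)$ is arbitrary. The domains are small, because filtered colimits are computed aritywise. Let $g$ be a map of $\Oper_A$. A lifting problem of $u$ against $g(n)$ determines a map $\alpha$, and any solution lies over $\End_A(n)$. So by (\ref{free}), $g$ has the right lifting property for $\II_A$ (resp.\ $\JJ_A$) exactly when it is an aritywise trivial fibration (resp.\ fibration).

It remains to show that a relative $\JJ_A$-cell complex $P\to P'$ is a weak equivalence. In arity zero it is the identity. By (\ref{cofree}), its positive part is a transfinite composite of pushouts of maps
$$F_m(j\otimes A^{\otimes r}),\qquad m\geq1,\ r\geq0,$$
where $j$ is a trivial cofibration.

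In case (a), apply (\ref{cells}a). Each map $P(n)\to P'(n)$ with $n\geq1$ is a transfinite composite of pushouts of maps
$$Y\otimes(j\otimes A^{\otimes r})^{\square k}\cong(Y\otimes A^{\otimes rk})\otimes j^{\square k}.$$
As $j^{\square k}$ is a trivial cofibration, the monoid axiom gives the result.

In case (b), the maps $j\otimes A^{\otimes r}$ are trivial cofibrations. Hence $P_+\to P'_+$ has the left lifting property for aritywise fibrations. Since it lies over $(\End_A)_+$, it is a trivial cofibration in the model structure assumed in (b).\end{proof}

The next result says how far the hypotheses are necessary.

\begin{cor}\label{iff}Consider the following conditions on $\EE$:
\begin{itemize}
\item[(i)] $\Oper_+$ has a transferred model structure;
\item[(ii)] $\Oper_A$ has a transferred model structure for every cofibrant $A$;
\item[(iii)] $\Oper_A$ has a transferred model structure for every $A$;
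\item[(iv)] the monoid axiom holds.
\end{itemize}
Then {\rm(iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Leftrightarrow$(i)}. If the weak equivalences of $\EE$ are closed under transfinite composition, all four are equivalent.\end{cor}

\begin{proof}The first assertion follows from (\ref{main}), since $\emptyset$ is cofibrant and model structures pass to slices. For the second, assume (i). Let $j:K\to L$ be a trivial cofibration, and let $M\to M'$ be the pushout of $X\otimes j$ along a map $\phi:X\otimes K\to M$. It suffices to show that $M\to M'$ is a weak equivalence.

Define a positive operad $P$ by
$$P(1)=I,\quad P(2)=\emptyset,\quad P(3)=K[\Sg_3],\quad P(4)=X[\Sg_4],\quad P(6)=M,$$
with free actions in arities $3$ and $4$, trivial action on $M$, and the terminal object in all other positive arities. The compositions between arities $3$ and $4$, in either order, are given by $\phi$ on every summand. All other compositions are forced. Associativity holds because a composite of three operations of arity at least $3$ has arity at least $7$.

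Let $P\to P'$ be the pushout of $F_3(j)$ along the identity summand $K\to P(3)$. It is a weak equivalence by (i). Let $P''$ be defined like $P$, starting from $X\otimes L\to M'$. The map $P\to P''$ extends to $P'$, and gives a map $P'(6)\to M'$ under $M$. This map has a section under $M$, induced by
$$X\otimes L\to P'(4)\otimes P'(3)\overset{\circ_1}{\longrightarrow}P'(6).$$
So $M\to M'$ is a retract of the weak equivalence $P(6)\to P'(6)$.\end{proof}

We do not know whether (i) implies (iii) without the assumption on transfinite composites.

\begin{prp}\label{old}Suppose, as in \cite[thm.~3.1]{BM}, that $I$ is cofibrant, that $\EE/I$ has a symmetric monoidal fibrant replacement functor, and that $\EE$ has a commutative Hopf interval $H$. Then {\rm(\ref{main}b)} holds for $A=I$.\end{prp}

\begin{proof}This is the argument of \cite{BM}, carried out for positive operads over $(\End_I)_+=\Com_+$. By the path-object criterion \cite[2.5, 2.6]{BM}, it suffices to construct a fibrant replacement functor and functorial path-objects for fibrant objects. The former is the given functor of $\EE/I$, applied in each positive arity.

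For a fibration $X\to I$ and a map $C\to I$, put $X^C=[C,X]\times_{[C,I]}I$. A (trivial) cofibration $C\to C'$ over $I$ induces a (trivial) fibration $X^{C'}\to X^C$. If $P$ is fibrant over $\Com_+$, the objects $P(n)^{H^{\otimes n}}$, $n\geq1$, form a positive operad. It is the pullback of $P^{TH}\to\Com_+^{TH}\leftarrow\Com_+$, where $(-)^{TH}$ is the convolution operad of \cite[1.1]{BM}, taken in positive arities.

The counit of $H$ gives a map from $P$ to this operad. The two end points $I\to H$ are comonoid maps, and they are idempotent, being labelled by the multiplicative monoid of $\ZZ/2\ZZ$. So evaluation at either end point is a map of positive operads. We obtain a factorisation of the diagonal $P\to P\times_{\Com_+}P$. It is a path-object, because $I\sqcup I\to(I\sqcup I)^{\otimes n}\to H^{\otimes n}$ is a cofibration whose restriction to either summand is a trivial cofibration.\end{proof}

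The restriction to positive operads matters in this proof: evaluation at the absorbing end point of $H$ need not commute with the insertion of a constant.

\begin{cor}\label{second}Assume that $\Oper_+$ has a transferred model structure, and let $A$ be cofibrant.

(a) If $\Oper_+$ is left proper, so is $\Oper_A$.

(b) If $\EE$ is combinatorial, $\Oper_A$ has a second model structure with the same weak equivalences, in which $P\to Q$ is a cofibration if and only if $P_+\to Q_+$ is one.\end{cor}

\begin{proof}By (\ref{cofree}), the functor $(-)_+$ preserves colimits and takes $\II_A$ to cofibrations. It also preserves and reflects weak equivalences. This proves (a).

For (b) we use \cite[thm.~2.23]{BHK}: a left adjoint from a locally presentable category to a combinatorial model category creates the cofibrations and weak equivalences of a model structure, provided that the maps with the right lifting property for these cofibrations are weak equivalences. Here such maps have the right lifting property for $\II_A$, so the condition holds. The category $\Oper_A$ is locally presentable, since it is cocomplete and is defined in $\Oper_{A/}$ by the invertibility of a transformation between accessible functors.\end{proof}

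\begin{exms}\label{examples}--

\begin{stit}\emph{Chain operads.}

For a commutative ring $R$, the projective model structure on unbounded complexes $\Ch(R)$ satisfies the monoid axiom. So $\Oper_A$ is a model category for every complex $A$, with no flatness condition on $A$ and no condition on the characteristic.\end{stit}

\begin{stit}\emph{Simplicial operads.}

Positive simplicial operads form a left proper model category \cite[thm.~0.1]{BB}. By (\ref{second}a), $\Oper_A$ is left proper for every simplicial set $A$. The model category of all simplicial operads is not left proper, by an example of Dwyer recorded in \cite{HRY}.\end{stit}

\begin{stit}\emph{Operads in spectra.}

The stable model structure on symmetric spectra of simplicial sets is combinatorial and proper, has a cofibrant unit, and satisfies the monoid axiom \cite{HSS}. Theorem \ref{main} applies to every spectrum of constants, without passing to the positive model structure.\end{stit}\end{exms}

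Berger and Moerdijk observe that chain operads with variable constants have no transferred model structure \cite[3.3.3]{BM}. We now show that no other choice of fibrations helps. The second example below also shows that the fibrant replacement hypothesis cannot be dropped from \cite[thm.~3.2]{BM}. It uses the failure of an equivariant localisation to respect norms, a phenomenon studied by Hill and Hopkins \cite{HH}.

\begin{prp}\label{nogo}The category of all operads in $\EE$ has no model structure with the aritywise weak equivalences in the following cases:

(a) $\EE=\Ch(R)$, where some prime $p$ is not invertible in $R$;

(b) $\EE$ is a suitable combinatorial, cartesian closed model category in which every object is cofibrant.

In both cases the monoid axiom holds, so that every $\Oper_A$ is a model category.\end{prp}

\begin{proof}(a) Suppose that such a structure exists, and let $q:P\to Q$ be a trivial fibration. A cycle of degree $d$ in $Q(0)$ defines a map $O_{R[d]}\to Q$. The pullback of $q$ along it is a quasi-isomorphism, so the cycle lifts to a cycle of $P(0)$. A quasi-isomorphism which is surjective on cycles is surjective. Hence $q(0)$ is surjective.

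Let $D$ be the acyclic complex with basis $x,dx$, where $x$ has degree $2$. By what precedes, $O_0\to O_D$ has the left lifting property for trivial fibrations, so it is a trivial cofibration. Put $k=R/pR$, and push this map out along $O_0\to k\otimes\Com$. In arity zero we obtain $k\to\mathrm{Sym}_k(k\otimes D)$. The element $x^p$ is a non-zero cycle, and it is not a boundary, since it has the highest degree among polynomials of weight $p$. This is a contradiction.\vspace{1ex}

(b) Let $\Gamma=\{1,\gamma\}$ be the group of order two, and $\EE$ the category of simplicial $\Gamma$-sets. Let $\sigma(X)$ be the image of $X$ in the point. Take the monomorphisms as cofibrations, and as weak equivalences the maps inverted by
$$X\mapsto(\pi_0(X^\Gamma),\sigma(X)).$$
This functor preserves filtered colimits and finite products. The monomorphisms are generated by the products of orbits with boundary inclusions of simplices, and the maps with the right lifting property for them are weak equivalences. Fixed points preserve pushouts along monomorphisms, so trivial cofibrations are closed under pushout, as well as under transfinite composition. These are the hypotheses of Smith's theorem \cite[1.7, 1.15, 1.18]{Be}, which gives a combinatorial model structure. The pushout-product axiom follows by two-out-of-three, since products preserve weak equivalences. All objects are cofibrant, so the monoid axiom holds.

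Suppose that $\Oper$ has a model structure as stated, and let $C\to O_\Gamma$ be a cofibrant replacement. Then $C(0)$ is non-empty and has no fixed points, $C(1)^\Gamma$ is connected, and $C(n)$ is empty for $n\geq2$. The operad $C\sqcup C$ has the same properties. In arities other than $1$, this holds because it maps to $O_\Gamma$. In arity $1$ it is the free product of two copies of the monoid $C(1)$. By the uniqueness of reduced words, its fixed submonoid is generated by two copies of $C(1)^\Gamma$, and is therefore connected. So the first inclusion $C\to C\sqcup C$ is a trivial cofibration.

Push it out along $C\to P=\Com\sqcup O_\Gamma$, to obtain a weak equivalence $P\to P\sqcup C$. The constants of $P\sqcup O_\Gamma$ form the discrete free commutative monoid on $x,\gamma x,y,\gamma y$, and $P(0)$ maps to the monomials in $x,\gamma x$. For a vertex $c$ of $C(0)$, the product $c\cdot\gamma c$ is a fixed vertex of $(P\sqcup C)(0)$, and it maps to $y\cdot\gamma y$. Its component therefore does not meet the image of $P(0)$, a contradiction.\end{proof}

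\section{Comparison with all operads}

In this section $\EE$ is combinatorial, and both $I$ and $A$ are cofibrant. The monoid axiom is not needed.

For a map $g:Q\to Q'$ of $\Oper_{A/}$, put $m_0(g)=g(0)$, and for $n\geq1$ let
$$m_n(g):Q(n)\to Q'(n)\times_{[A^{\otimes n},Q'(0)]}[A^{\otimes n},Q(0)]$$
be induced by $g$ and $e_n$. We call $g$ an \emph{$A$-fibration} if all the maps $m_n(g)$ are fibrations. Thus $(Q,f)$ is \emph{$A$-fibrant} if $Q(0)$ is fibrant and every $e_n$ is a fibration.

Let $u:K\to L$ be a map of $\EE$. The right lifting property of $m_n(g)$ for $u$ is equivalent to that of $g$ for $c_n(u)$, where $c_0(u)=F_0^A(u)$ and, for $n\geq1$,
$$c_n(u):F_n^A(K)\sqcup_{F_0^A(K\otimes A^{\otimes n})}F_0^A(L\otimes A^{\otimes n})\longrightarrow F_n^A(L).$$
A pushout of $c_n(u)$ adjoins $n$-ary operations whose values on $A$ are prescribed.

\begin{prp}\label{key}Let $O_A\to X$ be a $\Sg$-cofibration, and $u$ a (trivial) cofibration. Then any pushout $X\to Y$ of $c_n(u)$ is a (trivial) $\Sg$-cofibration.\end{prp}

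The proof is given in (\ref{proofkey}).

\begin{cor}\label{twosemi}The category $\Oper_{A/}$ with the $A$-fibrations, and the category $\Oper_A$ with the aritywise fibrations, are semi-model categories. The inclusion $\Oper_A\to\Oper_{A/}$ preserves cofibrations and resolutions.\end{cor}

\begin{proof}For $\Oper_{A/}$, take as $\II$ and $\JJ$ the maps $c_n(u)$ with $u$ a generating cofibration, resp.\ a generating trivial cofibration. All objects are small. If $g(0)$ is a trivial fibration, so is the projection of the target of $m_n(g)$ to $Q'(n)$, because $A^{\otimes n}$ is cofibrant. Hence all $m_n(g)$ are trivial fibrations if and only if $g$ is an $A$-fibration and a weak equivalence. This is (\ref{semi}i). By (\ref{key}) and transfinite induction, $O_A\to X$ is a $\Sg$-cofibration for cofibrant $X$, and relative $\JJ$-cell complexes with domain $X$ are trivial $\Sg$-cofibrations. This is (\ref{semi}ii).

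For $\Oper_A$, take $\II_A$ and $\JJ_A$; condition (i) was checked in (\ref{main}). The right adjoint of (\ref{corefl}) takes $g$ to a map whose component in arity $n\geq1$ is a pullback of $m_n(g)$. By adjunction, the inclusion preserves cofibrations, and takes a relative $\JJ_A$-cell complex to a retract of a relative $\JJ$-cell complex with the same domain. This gives (ii). The inclusion also preserves colimits and weak equivalences, and hence resolutions.\end{proof}

In particular, every object of $\Oper_{A/}$ is connected by weak equivalences to an $A$-fibrant one. For $A=\emptyset$ we recover the usual semi-model structure on $\Oper$.

\begin{lma}\label{under}The functor $\Loc(\Oper_{A/})\to\Loc\Oper\times_{\Loc\EE}(A/\Loc\EE)$ is an equivalence, the pullback being formed along $P\mapsto P(0)$.\end{lma}

\begin{proof}The operad $O_A$ is cofibrant, so $\Loc(\Oper_{A/})\simeq O_A/\Loc\Oper$ by (\ref{semi}). The functor is thus a map of left fibrations over $\Loc\Oper$. On the fibres over a fibrant operad $Q$, it is $\Map_\Oper(O_A,Q)\to\Map_\EE(A,Q(0))$. If $A^\bullet$ is a resolution of $A$, then $O_{A^\bullet}$ is a resolution of $O_A$, and $\Oper(O_{A^\bullet},Q)=\EE(A^\bullet,Q(0))$. Now apply (\ref{res}).\end{proof}

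Let $\FF_A$ be the homotopy fibre of $\Loc\Oper\to\Loc\EE$ over $A$. By (\ref{under}), it is the full subcategory of $\Loc(\Oper_{A/})$ on the pairs $(Q,f)$ with $f$ a weak equivalence.

\begin{thm}\label{maps}For $P\in\Oper_A$ and any $A$-fibrant pair $(Q,f)$, there is a homotopy fibre sequence, with fibre taken over $f$,
$$\Map_{\Oper_A}(P,f^*Q)\longrightarrow\Map_\Oper(P,Q)\longrightarrow\Map_\EE(A,Q(0)).$$\end{thm}

\begin{proof}Choose a resolution $P^\bullet$ of $P$ in $\Oper_A$. By (\ref{twosemi}) it is also a resolution in $\Oper_{A/}$, and $f^*Q$ is fibrant in $\Oper_A$. By (\ref{corefl}), $\Oper_A(P^\bullet,f^*Q)=\Oper_{A/}(P^\bullet,Q)$. So (\ref{res}) shows that the inclusion and the counit induce an equivalence
\begin{equation}\label{adj}\Map_{\Oper_A}(P,f^*Q)\overset{\simeq}{\longrightarrow}\Map_{\Oper_{A/}}(P,Q).\end{equation}
By (\ref{under}), the right hand side is the stated homotopy fibre.\end{proof}

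\begin{thm}\label{fibre}Assume that $\EE$ is right proper, or that $\End_A(n)$ is fibrant for all $n\geq1$. Let $s:A\to B$ be a trivial cofibration with $B$ fibrant. Then
$$\Loc(\Oper_A)\to\FF_A$$
is an equivalence if and only if $s_*:[A^{\otimes n},A]\to[A^{\otimes n},B]$ is a weak equivalence for all $n\geq1$.

In particular, it is an equivalence if $A$ is fibrant, if $A=\emptyset$, or if $A=I$ and $\EE$ is right proper.\end{thm}

\begin{proof}Suppose that the maps $s_*$ are weak equivalences. Let $(Q,f)$ be $A$-fibrant, with $f$ a weak equivalence. Then $f$ is the composite of $s$ and a weak equivalence between fibrant objects, so the maps $f_*:[A^{\otimes n},A]\to[A^{\otimes n},Q(0)]$ are weak equivalences. The counit $f^*Q\to Q$ is $f$ in arity zero, and in arity $n\geq1$ it is the pullback of $f_*$ along the fibration $e_n$. It is therefore a weak equivalence, either by right properness or because the objects involved are fibrant. This proves essential surjectivity.

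Together with (\ref{adj}), it also shows that the functor is an equivalence on mapping spaces with target $f^*Q$. Every object of $\Oper_A$ is weakly equivalent to such a target. Indeed, a cofibrant $P'\in\Oper_A$ has a weak equivalence to an $A$-fibrant pair $(Q,f)$, and the induced map $P'\to f^*Q$ is a weak equivalence by two-out-of-three. So the functor is fully faithful.

For the converse, note that $[B^{\otimes n},B]\to[A^{\otimes n},B]$ is a trivial fibration. Hence $(\End_B,s)$ is $A$-fibrant, and in the pullback square
$$\begin{array}{ccc}(s^*\End_B)(n)&\longrightarrow&[B^{\otimes n},B]\\\downarrow&&\downarrow\\{}[A^{\otimes n},A]&\overset{s_*}{\longrightarrow}&[A^{\otimes n},B]\end{array}$$
both vertical maps are trivial fibrations. By (\ref{res}), $\End_A$ is terminal in $\Loc(\Oper_A)$, and therefore so is $s^*\End_B$. Suppose that the functor is an equivalence. Then $s^*\End_B$ is terminal in $\FF_A$, and so is $(\End_B,s)$ by (\ref{adj}). The counit between them is thus invertible in $\FF_A$. So the top map of the square is a weak equivalence, and hence so is $s_*$.

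In the three particular cases, $s_*$ is respectively induced by a weak equivalence between fibrant objects, a map of terminal objects, and $s$ itself.\end{proof}

\begin{cor}\label{global}The functor $\Loc\Oper\to\Loc\EE$, $P\mapsto P(0)$, is a locally cartesian fibration. Its fibre over a cofibrant and fibrant object $A$ is $\Loc(\Oper_A)$. For such $A$, it induces an equivalence from the space of self-equivalences of the operad $\End_A$ to that of $A$.\end{cor}

\begin{proof}The fibres are identified in (\ref{fibre}). By (\ref{under}), an operad together with a derived map from $A$ to its constants is represented by an $A$-fibrant pair $(Q,f)$. The equivalence (\ref{adj}) then says that $f^*Q\to Q$ is a locally cartesian lift of $f$.

The self-equivalences $g$ of $A$ act on $\FF_A$, so all the objects $(\End_A,g)$ are terminal in $\FF_A$. They therefore span a contractible space. This space is the homotopy fibre of the map between the classifying spaces of self-equivalences of $\End_A$ and of $A$.\end{proof}

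\begin{rmk}Take $A=I$. If $\EE$ is cartesian closed, $I$ is fibrant and $\Map_\EE(I,I)$ is contractible. So reduced operads embed fully faithfully in $\Loc\Oper$, with essential image the operads whose constants are weakly contractible. This extends the theorem of \cite{FTW} to every combinatorial cartesian closed model category with cofibrant unit.

For $\Ch(R)$, every operad whose constants are quasi-isomorphic to $R$ is weakly equivalent to a reduced one. As $\Map_\EE(R,R)$ is discrete, the derived mapping space of reduced chain operads is the union of those components of $\Map_\Oper(P,Q)$ which induce the identity of $R$. For symmetric spectra, (\ref{fibre}) applies to the sphere spectrum, although it is not fibrant.\end{rmk}

\section{Appendix}

\begin{tit}\emph{Proof of Proposition \ref{key}.}\label{proofkey}\end{tit}

For $n=0$ this is (\ref{cells}b). Let $n\geq1$. We first adjoin all the new constants by cells of arity zero, on the pattern of the free algebra constructions of \cite{K}. We then adjoin the new operations with the constants held fixed.

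Write $u:K\to L$ and $f:A\to X(0)$. The attaching map consists of maps $\kappa:K\to X(n)$ and $\lambda_0:L\otimes A^{\otimes n}\to X(0)$ which agree on $K\otimes A^{\otimes n}$. An operad map $Y\to Q$ is a pair $(g,\ell)$, with $g:X\to Q$ an operad map and $\ell:L\to Q(n)$, such that $\ell u=g\kappa$ and
\begin{equation}\tag{$*_0$}\ell(l)(gfa_1,\dots,gfa_n)=g\lambda_0(l,a_1,\dots,a_n).\end{equation}

(i) We construct operads $X=X_0\to X_1\to\cdots$. Put $B_m=X_m(0)$ and $B_{-1}=A$, with transition maps $b_m:B_{m-1}\to B_m$, where $b_0=f$. Let $\kappa_m:K\otimes B_m^{\otimes n}\to B_m$ be the action through $\kappa$. Suppose given $X_m$ and a map
$$\lambda_m:L\otimes B_{m-1}^{\otimes n}\to B_m$$
which agrees with $\kappa_m$ on $K\otimes B_{m-1}^{\otimes n}$. Then $\lambda_m$ and $\kappa_m$ define a map from the domain of $u\pp b_m^{\otimes n}$ to $B_m$. Let $X_m\to X_{m+1}$ be the corresponding pushout of $F_0(u\pp b_m^{\otimes n})$, and let $\lambda_{m+1}:L\otimes B_m^{\otimes n}\to B_{m+1}$ be the characteristic map of the cell. It extends $\lambda_m$ and $\kappa_m$, so the induction continues.

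The map $b_0$ is a cofibration between cofibrant objects. If $b_m$ is such a map, so is $b_m^{\otimes n}$, and $u\pp b_m^{\otimes n}$ is a (trivial) cofibration. By (\ref{cells}b), $X_m\to X_{m+1}$ is then a (trivial) $\Sg$-cofibration; in particular $b_{m+1}$ is a cofibration. Hence $X\to X_\infty=\mathrm{colim}_mX_m$ is a (trivial) $\Sg$-cofibration, and $B=X_\infty(0)$ is cofibrant. Tensor powers commute with sequential colimits. So the $\lambda_m$ define a map $\alpha:L\to\End_B(n)$ extending the action of $K$.\vspace{1ex}

(ii) Let $X_\infty\to Z$ be the pushout in $\Oper_B$ of $C_n^B(K,\alpha u)\to C_n^B(L,\alpha)$ along $\kappa$. It is the identity in arity zero. By (\ref{cofree}), its positive part is a finite composite of pushouts of maps $F_k(u\otimes B^{\otimes(n-k)})$ with $k\geq1$. These are pushouts in $\Oper$, by (\ref{corefl}) applied to $\emptyset$. Since $B$ is cofibrant, (\ref{cells}b) shows that $X_\infty\to Z$ is a (trivial) $\Sg$-cofibration.\vspace{1ex}

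(iii) It remains to identify $Z$ with $Y$ under $X$. By (\ref{corefl}) and (\ref{free}), an operad map $Z\to Q$ is a pair $(g,\ell)$, with $g:X_\infty\to Q$ and $\ell:L\to Q(n)$, such that $\ell u=g\kappa$ and, for all $m\geq0$,
\begin{equation}\tag{$*_m$}\ell(l)(gx_1,\dots,gx_n)=g\lambda_m(l,x_1,\dots,x_n)\quad\text{on }L\otimes B_{m-1}^{\otimes n}.\end{equation}
Suppose that $g$ is given only on $X_m$, and satisfies $\ell u=g\kappa$ and $(*_m)$. Consider the map
$$L\otimes B_m^{\otimes n}\to Q(0),\qquad(l,x_1,\dots,x_n)\mapsto\ell(l)(gx_1,\dots,gx_n).$$
It agrees with $g\kappa_m$ on $K\otimes B_m^{\otimes n}$ by the first condition, and with $g\lambda_m$ on $L\otimes B_{m-1}^{\otimes n}$ by the second. Hence $g$ has exactly one extension to $X_{m+1}$ satisfying $(*_{m+1})$. By induction, the maps $Z\to Q$ correspond to the pairs $(g,\ell)$ with $g$ defined on $X$, subject to $\ell u=g\kappa$ and $(*_0)$. These are the maps $Y\to Q$.\qed

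\begin{tit}\emph{Proof of Lemma \ref{res}.}\label{proofres}\end{tit}

Put $\Phi(Y)=|\CC(X^\bullet,Y)|$. The functor $\CC(X^\bullet,-)$ takes trivial fibrations to trivial Kan fibrations, because the latching maps are cofibrations. Functorial cofibrant replacement identifies $\Loc\CC$ with the localisation of the full subcategory $\CC_c$ of cofibrant objects. We may therefore work in $\CC_c$, and take $X=X^0$.

Let $w:Y\to Y'$ be a weak equivalence between fibrant objects of $\CC_c$. Factor $(1,w):Y\to Y\times Y'$ as a relative $\JJ$-cell complex followed by a fibration. Both components of this fibration are trivial fibrations, so $\Phi(w)$ is an equivalence. Let $\eta:1\to R$ be the fibrant replacement on $\CC_c$ given by the small object argument. Then $\Phi R$ is \emph{homotopical}, that is, it takes weak equivalences to equivalences. Moreover $\Phi\eta R$ and $\Phi R\eta$ are equivalences.

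For a homotopical functor $H$ from $\CC_c$ to spaces, consider the spaces of natural transformations
$$\Nat(\Phi R,H)\overset{a}{\to}\Nat(\Phi,H)\overset{b}{\to}\Nat(\Phi R,HR)\overset{c}{\to}\Nat(\Phi,HR),$$
where $a$ and $c$ restrict along $\Phi\eta$, and $b(\beta)=\beta R$. The map $cb$ is composition with $H\eta$, hence an equivalence. The map $\beta\mapsto\beta R\circ\Phi R\eta\simeq H\eta\circ\beta$ on $\Nat(\Phi R,H)$ is an equivalence for the same reason. As $\Phi R\eta$ and $\Phi\eta R$ are invertible, $ba:\beta\mapsto\beta R\circ\Phi\eta R$ is an equivalence too. It follows that $a$ is one. Thus $\Phi\to\Phi R$ is the universal map from $\Phi$ to a homotopical functor.

The comparison map $\Phi\to\Map_\CC(X^0,-)$ has the same universal property. Indeed, the Yoneda lemma in $\CC_c$ and in $\Loc\CC_c$ gives
$$\Nat(\Phi,H)\simeq\lim\nolimits_\Delta H(X^\bullet)\simeq H(X^0)\simeq\Nat(\Map_\CC(X^0,-),H).$$
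Hence $\Phi R\simeq\Map_\CC(X^0,-)$ under $\Phi$. For fibrant $Y$, the map $\Phi(Y)\to\Phi R(Y)$ is an equivalence, and the lemma follows.\qed

\begin{thebibliography}{99}
\bibitem{BB}M. A. Batanin and C. Berger, \emph{Homotopy theory for algebras over polynomial monads}, Theory Appl. Categ. 32 (2017), 148--253.
\bibitem{BHK}M. Bayeh, K. Hess, V. Karpova, M. K\c{e}dziorek, E. Riehl and B. Shipley, \emph{Left-induced model structures and diagram categories}, Contemp. Math. 641 (2015), 49--81.
\bibitem{Be}T. Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 447--475.
\bibitem{BM}C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003), 805--831.
\bibitem{Ca}V. Carmona, \emph{Enveloping operads and applications}, arXiv:2407.18190.
\bibitem{Ci}D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Univ. Press, 2019.
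\bibitem{DK}W. G. Dwyer and D. M. Kan, \emph{Function complexes in homotopical algebra}, Topology 19 (1980), 427--440.
\bibitem{F1}B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.
\bibitem{F2}B. Fresse, \emph{The universal Hopf operads of the bar construction}, arXiv:math/0701245.
\bibitem{F3}B. Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Math. Surveys Monogr. 217, Amer. Math. Soc., 2017.
\bibitem{FTW}B. Fresse, V. Turchin and T. Willwacher, \emph{The homotopy theory of operad subcategories}, J. Homotopy Relat. Struct. 13 (2018); arXiv:1703.06093.
\bibitem{HRY}P. Hackney, M. Robertson and D. Yau, \emph{Relative left properness of colored operads}, Algebr. Geom. Topol. 16 (2016); arXiv:1411.4668.
\bibitem{HH}M. A. Hill and M. J. Hopkins, \emph{Equivariant multiplicative closure}, Contemp. Math. 620 (2014), 183--199.
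\bibitem{Hov}M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.
\bibitem{HSS}M. Hovey, B. Shipley and J. Smith, \emph{Symmetric spectra}, J. Amer. Math. Soc. 13 (2000), 149--208.
\bibitem{K}G. M. Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. 22 (1980), 1--83.
\bibitem{Mo}I. Moerdijk, \emph{Closed dendroidal sets and unital operads}, arXiv:1811.05926.
\bibitem{Mu}F. Muro, \emph{Homotopy theory of nonsymmetric operads}, Algebr. Geom. Topol. 11 (2011), 1541--1599.
\bibitem{PS}D. Pavlov and J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018), 559--601.
\bibitem{SS}S. Schwede and B. Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. 80 (2000), 491--511.
\bibitem{Sp}M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.
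\end{thebibliography}

\end{document}
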